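\documentclass[11pt,reqno]{amsart}
\usepackage[margin=33mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathcal P}
\newcommand{\slM}{\mathfrak{sl}_M}
\newcommand{\slMhat}{\widehat{\mathfrak{sl}}_M}
\newcommand{\lneg}{\mathfrak l}
\newcommand{\vac}{\left|0\right>}
\newcommand{\s}{\varsigma}
\newcommand{\ox}{\otimes}
\newcommand{\DD}[1]{D_z^{(#1)}}

\begin{document}

\title[Cubic integrals of motion and invariant theory]
{Cubic integrals of motion in affine Gaudin models\\ and invariant theory}
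\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lacroix, Vicedo and Young that the
quadratic and cubic hypergeometric Hamiltonians of the $\slMhat$ Gaudin model
commute with one another, with the Gaudin Hamiltonians and with the diagonal
action. No product of two Hamiltonian densities is computed beyond its
classical term. Instead we add a marked point of generic level and show, by
elementary invariant theory, that the symmetries of the commutators force them
to vanish.
\end{abstract}

\maketitle

\section{Introduction}

Given a symmetrizable Kac-Moody algebra with canonical element $\Xi$, and
distinct points $z_1,\dots,z_N\in\CC$, the \emph{quantum Gaudin model} is the
system with Hamiltonians
\[
\mathcal H_j=\sum_{l\neq j}\frac{\Xi^{(jl)}}{z_j-z_l},\qquad j=1,\dots,N.
\]
In finite type, higher Hamiltonians commuting with these are provided by the
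centre at the critical level \cite{FFR}. The study of the affine case was begun
by Feigin and Frenkel \cite{FF2}. Lacroix, Vicedo and Young \cite{LVY1} then
conjectured that each exponent $i$ of an untwisted affine algebra gives local
Hamiltonians $\hat Q_i^\gamma$, defined by hypergeometric integrals over twisted
cycles $\gamma$ in $\CC\setminus\{z_1,\dots,z_N\}$.

In \cite{LVY2} the same authors constructed $\hat Q_1^\gamma$ and
$\hat Q_2^\gamma$ for $\slMhat$, $M\geq3$. Their main result,
\cite[Theorem 3.8]{LVY2}, is that at all non-critical levels
\begin{equation}\label{intro}
[\hat Q_i^\gamma,\hat Q_{i'}^\eta]=0,\qquad
[\mathcal H_j,\hat Q_i^\gamma]=0,\qquad
[\Delta x_n,\hat Q_i^\gamma]=0,
\end{equation}
where $\Delta$ denotes the diagonal action of $\slMhat$. They prove it by
computing the zeroth products of the densities in full, with the help of eight
tensor identities. They then exhibit each product as a twisted derivative plus a
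translate, and analyse the poles which occur when the two spectral parameters
collide. For two cubic densities the computation is long, and only its outcome
is recorded. Later results for $\widehat{\mathfrak{sl}}_2$, on the quartic
Hamiltonians \cite{FY} and on the related integrals of motion of the WZNW model
\cite{LM}, also rest on direct calculation.

Here we prove \eqref{intro}, for the same levels and the same cycles, without
that computation. There are three steps.
\begin{enumerate}
\item Diagonal invariance follows from a single matrix identity.
\item Because of diagonal invariance, the density of
$[\mathcal H_j,\hat Q_i^\gamma]$ is a total derivative as soon as its classical
term vanishes. That term vanishes by the Lax equation of the classical
$\slM$ Gaudin model.
\item The density of $[\hat Q_2^\gamma,\hat Q_2^\eta]$ is therefore conserved.
It has weight five, and is invariant under $\slM$ and charge conjugation. Once a
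marked point of generic level is added to the model, every such conserved
density is a total derivative. We remove the extra point by sending its level
to zero.
\end{enumerate}
Two spectral parameters never appear together, so it does not matter whether the
cycles intersect.

Several of the ideas are borrowed. The two formulas in the first step are from
\cite{LVY2}, and we prove them again in full. Franzini and Young \cite{FY} found
by calculation that diagonal invariance implies commutativity in their example,
and asked for an explanation. It is a familiar argument in quantum KdV theory
that a commutator vanishes when there is no integral of motion of its spin; see
\cite{FF1}, and \cite[Theorem 5.3]{Zhao} for a recent vanishing statement of this
kind. Rybnikov \cite{Ry} determined the centralizer of a quadratic element in
finite type by degenerating that element to a simpler one. Large-level limits
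are combined with classical invariant theory in \cite{Li,CL}. An extra marked
point is used, for a different purpose, in \cite{FFR}. Lastly,
Lemma~\ref{lem: several} uses the symbolic calculus of Gelfand and Dikii
\cite{GD,MNW}.

\bigskip

The remaining sections are arranged as follows.

In \S\ref{sec: vac} we describe states in a product of vacuum Verma modules as
differential polynomials in matrices, and give three criteria for a state to be
a translate.

In \S\ref{sec: states} we introduce the quadratic and cubic states. The three
steps above are Proposition~\ref{prop: coset}, Theorem~\ref{thm: conserved} and
Theorem~\ref{thm: cubic}.

In \S\ref{sec: Hams} we pass from states to operators and obtain \eqref{intro}
as Theorem~\ref{thm: main}.

\section{Vacuum Verma modules and their invariants}\label{sec: vac}

\subsection{Vacuum Verma modules}
Let $M\geq3$. Choose a basis $I^a$ of $\slM$ orthonormal for the form
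$(x|y)\coloneqq\tr(xy)$. Repeated indices $a,b,c$ are summed over. The algebra
$\slMhat$ is spanned by a central element $\mathsf k$ and the modes
$x_n=x\ox t^n$, with
\[
[x_m,y_n]=[x,y]_{m+n}+m\,\delta_{m+n,0}\,(x|y)\,\mathsf k .
\]
The vacuum Verma module $\VV_0^k$ is induced from the line on which $\slM[t]$
acts by zero and $\mathsf k$ acts by $k$. For $k_1,\dots,k_N\in\CC$, put
\[
\VV\coloneqq\VV_0^{k_1}\ox\dots\ox\VV_0^{k_N},
\]
with vacuum $\vac$. We call its elements \emph{states} and its tensor factors
\emph{sites}. Write $x_n^{(j)}$ for $x_n$ acting at site $j$, and
$\Delta x_n\coloneqq\sum_jx_n^{(j)}$. The space $\VV$ is graded by \emph{weight}:
$\vac$ has weight $0$ and $x_n^{(j)}$ lowers the weight by $n$. Each weight space
is finite-dimensional.

Define $T^{(j)}$ by $T^{(j)}\vac=0$ and
$[T^{(j)},x_n^{(l)}]=-n\,\delta_{jl}\,x^{(l)}_{n-1}$, and let
$T\coloneqq\sum_jT^{(j)}$. A \emph{translate} is an element of $T\VV$. A state is
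\emph{invariant} if every $\Delta x_0$ kills it. The automorphism
$x\mapsto-x^{\mathsf t}$ of $\slM$, applied at all sites, induces an involution
$\theta$ of $\VV$, called \emph{charge conjugation}. A state $F$ is \emph{even} if
$\theta F=F$ and \emph{odd} if $\theta F=-F$.

\subsection{Vertex algebra structure}
The space $\VV$ is a vertex algebra, and $\theta$ is an automorphism of it. We
write $F_{(n)}$ for the modes of a state $F$, and use the following standard
facts; see \emph{e.g.} \cite{FB}.
\begin{itemize}
\item[(V1)] $F_{(0)}$ commutes with $T$ and is a derivation of the zeroth
product. The same holds for $\Delta x_0$. One has $(TF)_{(0)}=0$. If $F$ and $G$
have weights $d$ and $e$, then $F_{(0)}G$ has weight $d+e-1$.
\item[(V2)] The \emph{coset} $\KK\subset\VV$, consisting of the states killed by
all $\Delta x_n$ with $n\geq0$, is a vertex subalgebra. Membership need only be
checked for $n=0,1$, since these modes generate $\slM[t]$.
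\item[(V3)] For $k_j\neq-M$, the Segal-Sugawara state
$\omega^{(j)}\coloneqq\frac1{2(k_j+M)}I^{a(j)}_{-1}I^{a(j)}_{-1}\vac$ obeys
$(\omega^{(j)})_{(0)}=T^{(j)}$ and $\Delta x_1\,\omega^{(j)}=x^{(j)}_{-1}\vac$.
\end{itemize}

\subsection{States as differential polynomials}\label{sec: poly}
Let $\lneg\coloneqq t^{-1}\slM[t^{-1}]$. From now on we identify
$\VV=U(\lneg^{\oplus N})\vac$ with the polynomial algebra $S(\lneg^{\oplus N})$ by
the symmetrization map. This map commutes with all derivations and automorphisms
of $\lneg^{\oplus N}$. Thus $T^{(j)}$ and $x_0^{(j)}$ become derivations of the
polynomial algebra, $\theta$ becomes an automorphism of it, and none of them
depends on the levels.

These operators preserve the \emph{multidegree} $\bm p=(p_1,\dots,p_N)$, where
$p_j$ is the polynomial degree in the variables of site $j$. Hence a state is
invariant, even, odd or a translate if and only if each of its multihomogeneous
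components is. The \emph{degree} is $p=\sum_jp_j$. It never exceeds the weight.

Let $F$ have degree $p$. Commuting a mode through a product of negative modes
gives the following rules.
\begin{itemize}
\item[(P1)] For $n<0$, the state $x_n^{(j)}F$ is the product of the polynomials
$x_n^{(j)}$ and $F$, up to terms of degree $\leq p$.
\item[(P2)] For $n\geq0$, the state $x_n^{(j)}F$ is, up to terms of degree $<p$,
the image of $F$ under the derivation which sends $y_m^{(j)}$ to
$[x,y]^{(j)}_{m+n}$ when $m+n<0$ and kills all the other variables.
\item[(P3)] The operator $x_n^{(j)}$ is a polynomial of degree at most one in
$k_j$, and the coefficient of $k_j$ strictly lowers $p_j$. Indeed, a central term
ends a chain of nested commutators, and removes $x_n^{(j)}$ along with at least
one other factor.
\end{itemize}

Collect the variables into matrices $X_j\coloneqq I^a\ox I^{a(j)}_{-1}$ with
polynomial entries, and write $X_j'=TX_j$, $X_j''=T^2X_j$, and so on. The
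$T^rX_j$ are independent generic traceless matrices, of weight $r+1$. We call
them \emph{letters}. On a letter $Y$ of site $j$,
\begin{equation}\label{letters}
x_0^{(j)}\colon Y\mapsto[Y,x],\qquad\theta\colon Y\mapsto-Y^{\mathsf t},
\end{equation}
and for $n=1$ the derivation in (P2) sends $X_j\mapsto0$ and
$X_j'\mapsto[X_j,x]$.

The first fundamental theorem for matrix invariants \cite{Pr} says that the
polynomial functions of several matrices which are invariant under simultaneous
conjugation are generated by traces of words in those matrices. So every
invariant state is a polynomial in traces of words in the letters, each word
having length at least two. In particular, non-zero invariants of degree one do
not exist, and invariants of degree two or three are linear combinations of
single traces. By \eqref{letters}, $\theta$ reverses a trace of length $q$ and
multiplies it by $(-1)^q$. Invariants of degree two are therefore even.

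\subsection{Three criteria for translates}

\begin{lemma}\label{lem: coset}
Let $p\in\{2,3\}$. If $F\in\KK$ is homogeneous of degree $p$ and weight $p+1$,
then $F$ is a translate.
\end{lemma}
\begin{proof}
As $F$ is invariant, it can be written as
\[
F=\sum c_{j_1\dots j_p}\tr(X'_{j_1}X_{j_2}\cdots X_{j_p}).
\]
Regard $c$ as a $p$-linear form on $\CC^N$. By (P2), the part of degree $p$ of
the equation $\Delta x_1F=0$ is
\[
\sum c_{j_1\dots j_p}\tr\big([X_{j_1},x]X_{j_2}\cdots X_{j_p}\big)=0 .
\]
This holds trivially for scalar $x$, and hence for every matrix $x$. Take
$x=\operatorname{diag}(\mu_1,\dots,\mu_M)$ and substitute
$X_j=\sum_{r=1}^pv^r_j\,e_{r,r+1}$. Here the $e_{r,s}$ are matrix units, the index
$r$ is read modulo $p$, and $v^1,\dots,v^p\in\CC^N$ are arbitrary. We get
\[
\sum_{r=1}^p(\mu_{r+1}-\mu_r)\,c(v^r,v^{r+1},\dots,v^{r+p-1})=0 .
\]
The coefficient of $\mu_2$ gives $c(v^1,\dots,v^p)=c(v^2,\dots,v^p,v^1)$. So $c$
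is cyclically symmetric, and
$F=\frac1p\,T\sum c_{j_1\dots j_p}\tr(X_{j_1}\cdots X_{j_p})$.
\end{proof}

\begin{lemma}\label{lem: one}
An even invariant state of weight five which involves only one site is a
translate.
\end{lemma}
\begin{proof}
The letters are $X,X',X'',\dots$, of weights $1,2,3,\dots$. Three distinct
letters, or two distinct letters each taken twice, have total weight at least
six. So each trace that occurs has the form $\tr(Y_1^{\,r}Y_2)$ for letters
$Y_1,Y_2$, and is unchanged by reversal. Thus $\theta$ acts as $(-1)^p$ in degree
$p$, and an even state has components of degrees two and four only. It is then a
linear combination of
\begin{alignat*}{2}
\tr(XX''')&=T\tr\big(XX''-\tfrac12X'X'\big),&\qquad
\tr(X'X'')&=\tfrac12\,T\tr(X'X'),\\
\tr(X^3X')&=\tfrac14\,T\tr(X^4),&
\tr(X^2)\tr(XX')&=\tfrac14\,T\big((\tr X^2)^2\big),
\end{alignat*}
all of which are translates.
\end{proof}

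\begin{lemma}\label{lem: several}
Let $c_1,\dots,c_N\in\CC$ be distinct. Let $F$ have multidegree $\bm p$, with at
least two of the $p_j$ non-zero. If $\sum_jc_jT^{(j)}F$ is a translate, then so
is $F$.
\end{lemma}
\begin{proof}
Identify $\lneg$ with $\slM[u]$ by $n!\,x_{-n-1}\mapsto xu^n$, so that $T$ becomes
multiplication by $u$. States of multidegree $\bm p$ are then the elements of
$\lneg^{\ox p}=\slM^{\ox p}[u_1,\dots,u_p]$ fixed by the permutation group
$S_{p_1}\times\dots\times S_{p_N}$. The operator $T^{(j)}$ multiplies by the sum
$\tau_j$ of the $p_j$ variables in the $j$th block.

By hypothesis, the irreducible polynomial $\tau\coloneqq\sum_j\tau_j$ divides
$(\sum_jc_j\tau_j)F$. It does not divide $\sum_jc_j\tau_j$, because two blocks are
non-empty and the $c_j$ are distinct. Hence $F=\tau G$ for a polynomial $G$. The
group fixes $F$ and $\tau$, so it fixes $G$, and $F=TG$.
\end{proof}

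\section{Quadratic and cubic states}\label{sec: states}

\subsection{Integrals over twisted cycles}
Fix distinct points $z_1,\dots,z_N\in\CC$ and assume that $k_j\neq-M$ for all
$j$. Set
\[
x_n(z)\coloneqq\sum_j\frac{x_n^{(j)}}{z-z_j},\qquad
\varphi(z)\coloneqq\sum_j\frac{k_j}{z-z_j},\qquad
\PP(z)\coloneqq\prod_j(z-z_j)^{k_j},
\]
and $\DD i\coloneqq\partial_z-\frac iM\varphi(z)$. The tensor
$t(x,y,w)\coloneqq\tr(xyw+yxw)$ on $\slM$ is symmetric and invariant. Let
$t_{abc}\coloneqq t(I^a,I^b,I^c)$. The states introduced in \cite{LVY2} are
\[
\s_1(z)\coloneqq\tfrac12I^a_{-1}(z)I^a_{-1}(z)\vac,\qquad
\s_2(z)\coloneqq\tfrac13t_{abc}I^a_{-1}(z)I^b_{-1}(z)I^c_{-1}(z)\vac .
\]
These products are already symmetrized. As polynomials, they are
\begin{equation}\label{traces}
\s_1(z)=\tfrac12\tr L(z)^2,\qquad\s_2(z)=\tfrac23\tr L(z)^3,\qquad
L(z)\coloneqq\sum_j\frac{X_j}{z-z_j}.
\end{equation}

A \emph{twisted cycle for $\DD i$} is a finite linear combination $\gamma$ of
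paths in $\CC\setminus\{z_1,\dots,z_N\}$, each carrying a branch of
$\PP^{-i/M}$, whose endpoints cancel when weighted by the values of the branches.
Any closed contour on which a branch is single-valued, such as a Pochhammer
contour, is an example. For $f$ holomorphic near $\gamma$,
\begin{equation}\label{stokes}
\int_\gamma\PP^{-i/M}\,\DD if\,dz=\int_\gamma\partial_z\big(\PP^{-i/M}f\big)\,dz=0 .
\end{equation}
For $i\in\{1,2\}$ and such a cycle $\gamma$, define
\[
W_i^\gamma\coloneqq\int_\gamma\PP(z)^{-i/M}\s_i(z)\,dz\in\VV .
\]
By \eqref{traces}, this state is invariant, and homogeneous of degree and weight
$i+1$. It is even for $i=1$ and odd for $i=2$.

The Gaudin Hamiltonians will come from the even invariant states
\[
h_j\coloneqq\sum_{l\neq j}\frac{\xi_{jl}}{z_j-z_l},\qquad
\xi_{jl}\coloneqq I^{a(j)}_{-1}I^{a(l)}_{-1}\vac-k_j\omega^{(l)}-k_l\omega^{(j)} .
\]
By (V3),
\begin{equation}\label{h0}
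(h_j)_{(0)}=\sum_{l\neq j}\frac1{z_j-z_l}
\Big(\sum_{n\in\ZZ}I^{a(l)}_{-1-n}I^{a(j)}_n-k_jT^{(l)}-k_lT^{(j)}\Big).
\end{equation}

\subsection{Diagonal invariance}

\begin{proposition}\label{prop: coset}
The states $h_j$, $W_1^\gamma$ and $W_2^\gamma$ belong to $\KK$. Moreover,
$W_1^\gamma$ is a linear combination of $h_1,\dots,h_N$.
\end{proposition}
\begin{proof}
All these states are invariant, so only $\Delta x_1$ has to be considered. We have
$\Delta x_1I^{a(j)}_{-1}I^{a(l)}_{-1}\vac=(k_jx^{(l)}_{-1}+k_lx^{(j)}_{-1})\vac$
for $j\neq l$. Hence $\Delta x_1\xi_{jl}=0$ by (V3), and $h_j\in\KK$. Next,
\[
\s_1(z)+M\DD1\sum_j\frac{\omega^{(j)}}{z-z_j}
=\sum_{j<l}\frac{\xi_{jl}}{(z-z_j)(z-z_l)}=\sum_j\frac{h_j}{z-z_j},
\]
since the double poles on the left cancel by the definition of $\omega^{(j)}$.
Together with \eqref{stokes}, this proves both claims about $W_1^\gamma$.

For $W_2^\gamma$ we need the identity
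\begin{equation}\label{tid}
t_{abc}\,[[x,I^a],I^b]=M\,t(x,I^b,I^c)\,I^b .
\end{equation}
To see it, put $y=I^c$. Since $t_{abc}I^b$ is the traceless part of $I^ay+yI^a$,
the left side is $[[x,I^a],I^ay+yI^a]$. Scalar matrices commute with $x$, so we
may let $I^a$ run here over an orthonormal basis of $\mathfrak{gl}_M$. Then
$I^aYI^a=(\tr Y)1$ for every matrix $Y$, and expanding the brackets gives
$M(xy+yx)-2\tr(xy)1$. This is $M$ times the traceless part of $xy+yx$, as
required.

Now abbreviate $E^a\coloneqq I^a_{-1}(z)$. The commutation relations give
\[
[\Delta x_1,E^a]=[x,I^a]_0(z)+(x|I^a)\varphi(z),\qquad
[[\Delta x_1,E^a],E^b]=-\partial_z[[x,I^a],I^b]_{-1}(z).
\]
Move $\Delta x_1$ and all the resulting commutators to the right. The symmetry of
$t$ and \eqref{tid} yield
\begin{align*}
\Delta x_1\s_2(z)
&=t_{abc}\Big(E^bE^c[\Delta x_1,E^a]+E^c[[\Delta x_1,E^a],E^b]
+\tfrac13[[[\Delta x_1,E^a],E^b],E^c]\Big)\vac\\
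&=t(x,I^b,I^c)\Big(\varphi(z)E^bE^c-ME^c\,\partial_zE^b
-\tfrac M3[\partial_zE^b,E^c]\Big)\vac .
\end{align*}
The commutator $[\partial_zE^b,E^c]=-\sum_j(z-z_j)^{-3}[I^b,I^c]^{(j)}_{-2}$ is
skew in $b,c$, so its contraction with $t$ vanishes. Therefore
\[
\Delta x_1\s_2(z)=-\tfrac M2\DD2\big(t(x,I^b,I^c)E^bE^c\vac\big),
\]
and $\Delta x_1W_2^\gamma=0$ by \eqref{stokes}.
\end{proof}

\subsection{Products with the quadratic states}

\begin{theorem}\label{thm: conserved}
For $i\in\{1,2\}$, every site $j$ and every twisted cycle $\gamma$ for $\DD i$,
the state $(h_j)_{(0)}W_i^\gamma$ is a translate.
\end{theorem}
\begin{proof}
Put $p=i+1$ and $F=(h_j)_{(0)}W_i^\gamma$. This state has weight $p+1$. It lies
in $\KK$ by Proposition~\ref{prop: coset} and (V2). In view of
Lemma~\ref{lem: coset}, it is enough to show that $F$ is homogeneous of
degree~$p$.

There is no component of degree less than $p$. Degree zero is excluded by weight,
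and degree one by invariance. When $p=3$ the state $F$ is odd, which also
excludes degree two.

It remains to consider degree $p+1$. In \eqref{h0}, the operators $T^{(l)}$
preserve the degree. A term with $n\neq0,-1$ is a product of two commuting modes,
one of them positive. The positive mode takes $W_i^\gamma$ to a state of weight,
and hence degree, less than $p$, so the term contributes only in degrees
$\leq p$. By (P1) and \eqref{letters}, the terms with $n=0,-1$ contribute
$\delta_jW_i^\gamma$ in degree $p+1$, where $\delta_j$ is a derivation with
\[
\delta_jX_j=\sum_{l\neq j}\frac{[X_j,X_l]}{z_j-z_l},\qquad
\delta_jX_l=-\frac{[X_j,X_l]}{z_j-z_l}\quad(l\neq j).
\]
This is the classical Gaudin flow, and it has the Lax form
\[
\delta_jL(z)=\sum_{l\neq j}\frac{[X_j,X_l]}{(z-z_j)(z-z_l)}
=\frac{[X_j,L(z)]}{z-z_j}.
\]
So $\delta_j\tr L(z)^p=0$, and $\delta_jW_i^\gamma=0$ by \eqref{traces}.
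\end{proof}

\subsection{An auxiliary marked point}
Choose $z_0\in\CC\setminus\{z_1,\dots,z_N\}$ and attach to it a new site,
numbered $0$, of variable level $\kappa$. The enlarged model has the space of
states
\[
\widetilde\VV\coloneqq\VV_0^\kappa\ox\VV .
\]
Everything above applies to it when $\kappa\neq-M$, and $h_0$ will denote its
quadratic state at $z_0$. By \S\ref{sec: poly}, the vector space $\widetilde\VV$
does not depend on $\kappa$. Nor do its gradings, or its subspaces of invariant
states, even states and translates. Its zeroth product depends polynomially
on~$\kappa$.

\begin{lemma}\label{lem: generic}
The following holds for all but finitely many $\kappa$. If $Z\in\widetilde\VV$ is
an even invariant state of weight five and $(h_0)_{(0)}Z$ is a translate, then
$Z$ is a translate.
\end{lemma}
\begin{proof}
The numbers $c_0\coloneqq0$ and $c_l\coloneqq1/(z_l-z_0)$, $l=1,\dots,N$, are
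distinct. By \eqref{h0} and (P3),
\[
(h_0)_{(0)}=A+\kappa B,\qquad B=\sum_{l=0}^Nc_lT^{(l)}+R,
\]
where $A$ and $R$ are independent of $\kappa$, and $R$ strictly lowers the degree
$p_0$ at site $0$. As $A+\kappa B$ commutes with $T$ for all $\kappa\neq-M$, so do
$A$ and $B$. They therefore act on $\widetilde\VV/T\widetilde\VV$. Let
$\mathcal E$ be the image in this quotient of the even invariant states of weight
five. It is finite-dimensional.

We claim that $B$ is injective on $\mathcal E$. Suppose that it kills a non-zero
class. Represent the class by an even invariant state $Z=\sum Z_{\bm p}$ of weight
five, discarding any multihomogeneous component which is a translate. Among the
remaining $\bm p$, pick one with $p_0$ maximal. Then $RZ$ has no component of
multidegree $\bm p$. So the component of $BZ$ of that multidegree is
$\sum_lc_lT^{(l)}Z_{\bm p}$, and this must be a translate. If $\bm p$ involves two
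or more sites, $Z_{\bm p}$ is a translate by Lemma~\ref{lem: several}. If it
involves only one, $Z_{\bm p}$ is a translate by Lemma~\ref{lem: one}. Either way
we have a contradiction, and the claim follows.

Thus $B$, as a map from $\mathcal E$ to the part of weight six of the quotient,
has a non-zero minor of size $\dim\mathcal E$. This minor is the leading
coefficient in $\kappa$ of the same minor of $A+\kappa B$. Hence $A+\kappa B$ is
injective on $\mathcal E$ for all but finitely many $\kappa$.
\end{proof}

\subsection{Products of two cubic states}

\begin{theorem}\label{thm: cubic}
For all twisted cycles $\gamma,\eta$ for $\DD2$, the state
$(W_2^\gamma)_{(0)}W_2^\eta$ is a translate.
\end{theorem}
\begin{proof}
Take an open disc containing $\gamma$, $\eta$ and $z_1,\dots,z_N$. Place $z_0$
outside it, and fix a branch of $\log(z-z_0)$ on the disc. Multiplying the
branches carried by $\gamma$ and $\eta$ by the single-valued function
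$(z-z_0)^{-2\kappa/M}$ makes them twisted cycles of the enlarged model, for every
$\kappa\in\CC$. Let $\tilde\s_2(z)$ be the cubic state of that model, and put
\[
W^\gamma(\kappa)\coloneqq\int_\gamma(z-z_0)^{-2\kappa/M}\PP(z)^{-2/M}\,\tilde\s_2(z)\,dz,
\qquad
Z(\kappa)\coloneqq W^\gamma(\kappa)_{(0)}W^\eta(\kappa).
\]
The state $Z(\kappa)$ has weight five and depends continuously on $\kappa$. It is
even and invariant, being a product of two odd invariant states.

Let $\kappa\neq-M$. By Theorem~\ref{thm: conserved} for the enlarged model, there
are states $F$ and $G$ with $(h_0)_{(0)}W^\gamma(\kappa)=TF$ and
$(h_0)_{(0)}W^\eta(\kappa)=TG$. Then (V1) gives
\[
(h_0)_{(0)}Z(\kappa)=(TF)_{(0)}W^\eta(\kappa)+W^\gamma(\kappa)_{(0)}TG
=T\big(W^\gamma(\kappa)_{(0)}G\big).
\]
By Lemma~\ref{lem: generic}, $Z(\kappa)$ is a translate for all but finitely many
$\kappa$. The translates of weight five form a fixed subspace of a
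finite-dimensional space, so by continuity $Z(0)$ is a translate too.

At level zero, the quotient map from $\VV_0^0$ to the trivial module $\CC$ is a
homomorphism of vertex algebras. So for $\kappa=0$ we have a homomorphism
$\widetilde\VV\to\VV$, which sets the variables of site $0$ to zero. It commutes
with $T$ and sends $\tilde\s_2(z)$ to $\s_2(z)$. It therefore sends the translate
$Z(0)$ to $(W_2^\gamma)_{(0)}W_2^\eta$.
\end{proof}

\section{Quadratic and cubic Hamiltonians}\label{sec: Hams}

\subsection{Observables and Fourier modes}
The \emph{algebra of observables} $\tilde U_{\bm k}(\slMhat^{\oplus N})$ is
obtained from $U(\slMhat^{\oplus N})$ by setting $\mathsf k^{(j)}=k_j$ and
completing with respect to the left ideals generated by the modes $x_r^{(j)}$,
$r\geq n$, as $n\to\infty$. The modes $F_{(n)}$ of a state make sense as elements
of this algebra.

The Hamiltonians are defined in \cite{LVY2} through the \emph{Fourier modes}
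$F_{[n]}\in\tilde U_{\bm k}(\slMhat^{\oplus N})$, which arise from the usual change
of coordinate from the plane to the cylinder \cite[\S4.2]{Zhu}; see also
\cite[\S2.1]{LM}. We need only their general properties. The mode $F_{[n]}$ is
linear in $F$, and has grade $n$ in the homogeneous gradation, in which
$x_r^{(j)}$ has grade $r$. One has $(x^{(j)}_{-1}\vac)_{[n]}=x_n^{(j)}$, and
\begin{equation}\label{fourier}
(TF)_{[0]}=0,\qquad
[F_{[m]},G_{[n]}]=\sum_{r\geq0}\frac{m^r}{r!}\,(F_{(r)}G)_{[m+n]} .
\end{equation}
If $F$ is invariant of weight two, then $F_{[0]}$ and $F_{(1)}$ differ by a scalar.

For $i\in\{1,2\}$ and $\gamma$ a twisted cycle for $\DD i$, the hypergeometric
Hamiltonians are
\[
\hat Q_i^\gamma\coloneqq\int_\gamma\PP(z)^{-i/M}\s_i(z)_{[0]}\,dz=(W_i^\gamma)_{[0]} .
\]
With $\mathsf d=t\partial_t$ the derivation element, the Gaudin Hamiltonians are
\[
\mathcal H_j=\sum_{l\neq j}\frac{\mathsf k^{(j)}\mathsf d^{(l)}
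+\mathsf d^{(j)}\mathsf k^{(l)}+\sum_{n\in\ZZ}I^{a(j)}_{-n}I^{a(l)}_n}{z_j-z_l}.
\]
As in \cite{LVY2}, they are regarded as observables by setting the quadratic
Casimir at each site to zero. This amounts to replacing $\mathsf d^{(j)}$ by
$-(\omega^{(j)})_{(1)}$, and it changes no commutator, the Casimirs being central.
Then $\mathcal H_j=(h_j)_{(1)}$, which is $(h_j)_{[0]}$ plus a scalar.

\subsection{Main result}

\begin{theorem}[{\cite[Theorem 3.8]{LVY2}}]\label{thm: main}
Let $M\geq3$, let $z_1,\dots,z_N\in\CC$ be distinct, and let
$k_1,\dots,k_N\in\CC\setminus\{-M\}$. Let $i,i'\in\{1,2\}$, and let $\gamma$ and
$\eta$ be twisted cycles for $\DD i$ and $\DD{i'}$ respectively. Then
$\hat Q_i^\gamma$ has homogeneous grade zero, and in
$\tilde U_{\bm k}(\slMhat^{\oplus N})$:
\begin{itemize}
\item[$(i)$] $[\hat Q_i^\gamma,\hat Q_{i'}^\eta]=0$;
\item[$(ii)$] $[\mathcal H_j,\hat Q_i^\gamma]=0$ for $j=1,\dots,N$;
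\item[$(iii)$] $[\Delta x_n,\hat Q_i^\gamma]=0$ for all $x\in\slM$ and $n\in\ZZ$.
\end{itemize}
\end{theorem}
\begin{proof}
The grade is zero because $\hat Q_i^\gamma$ is a Fourier zero mode. By
\eqref{fourier}, the modes $F_{[0]}$ and $G_{[0]}$ commute whenever $F_{(0)}G$ is a
translate. So $(ii)$ follows from Theorem~\ref{thm: conserved}, and the case
$i=i'=2$ of $(i)$ follows from Theorem~\ref{thm: cubic}. The other cases of $(i)$
follow from $(ii)$, since by Proposition~\ref{prop: coset} each $\hat Q_1^\gamma$
is a linear combination of the $\mathcal H_j$ and $1$. Finally,
\[
[\Delta x_n,\hat Q_i^\gamma]=\sum_{r\geq0}\frac{n^r}{r!}\,(\Delta x_rW_i^\gamma)_{[n]}=0,
\]
because $W_i^\gamma\in\KK$.
\end{proof}

\begin{remark*}
The argument bypasses the explicit formulas for $\s_i(z)_{(0)}\s_{i'}(w)$ in
\cite[Theorem 3.3]{LVY2}, and does not recover them. It also does not extend as it
stands to the quartic Hamiltonians of \cite{FY}. Their commutator has a density
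of weight seven, and in that weight Lemma~\ref{lem: one} fails: the even invariant
$\tr(X^2)\tr(X'X'')$ is not a translate.
\end{remark*}

\end{document}
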